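# Derived Schneider–Teitelbaum duality and solid locally analytic representations of arbitrary p-adic Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a compact $p$-adic Lie group, Rodrigues Jacinto and Rodríguez Camargo identify solid locally analytic representations with quasi-coherent modules over the distribution algebra. We remove the compactness hypothesis. For compact groups we then prove that the complexes with admissible cohomology form exactly the unbounded derived category of classical admissible representations. The corresponding statement for coadmissible modules answers a question of theirs. The main ingredient is a theorem valid for every two-sided Fréchet–Stein algebra.

## 1. Introduction

Let $L/\mathbb Q_p$ be finite, let $G$ be a locally $L$-analytic group of dimension $d$, and let $K$ be a complete non-archimedean extension of $L$. We use the following notation.

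- $\mathcal D_G$ is the solid algebra of $K$-valued locally analytic distributions, and $\mathrm{Mod}_\square(G)$ is its derived category of solid modules.
- $\mathrm{Rep}^{la}(G)\subset \mathrm{Mod}_\square(G)$ is the category of solid locally analytic representations of [RR], and $\Gamma=(-)^{Rla}$ is the functor of derived locally analytic vectors.
- For $K$ discretely valued, $D_G=D(G,K)$ is the classical distribution algebra. The abelian categories of coadmissible $D_G$-modules and of admissible locally analytic representations are $\mathcal C_G$ and $\mathrm{Adm}(G)$.
- $\mathbf D$ denotes a derived category, and a subscript is a condition on cohomology. Likewise $\mathrm{Rep}^{la}_{adm}(G)$ consists of the complexes with admissible cohomology.

### Previous results

Schneider and Teitelbaum proved that the strong dual $V\mapsto V'$ is an anti-equivalence $\mathrm{Adm}(G)\to\mathcal C_G$ [ST, Theorem 6.3].

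For a compact open subgroup $H\subset G$, let $\mathcal D^h_H$ be its algebra of $h$-analytic distributions. Call $X\in\mathrm{Mod}_\square(G)$ *quasi-coherent* if

$$X\longrightarrow R\varprojlim_h\ \mathcal D_H^h\otimes^L_{\mathcal D_H}X$$

is an isomorphism. These objects form a full subcategory $\mathrm{Mod}^{qc}(G)$. The main theorem of Rodrigues Jacinto and Rodríguez Camargo [RR, Theorem 4.1.5] says that **for $G=H$ compact**, $\Gamma$ is an equivalence $\mathrm{Mod}^{qc}(G)\simeq\mathrm{Rep}^{la}(G)$.

They also define a subcategory $\mathrm{Mod}^{coh}(G)=\varprojlim_h\mathrm{Perf}(\mathcal D_G^h)$ with heart $\mathcal C_G$, and recover the Schneider–Teitelbaum theorem on this heart. They leave open how its bounded objects relate to $\mathbf D^b(\mathcal C_G)$, noting that $\mathcal C_G$ may lack enough projectives and injectives [RR, Remark 4.2.5].

Later work of Porat [Po] and Hauck [Ha] extends the solid foundations and the description by classifying stacks to mixed characteristic. To my knowledge the question above has remained open. Higher Ext groups of admissible representations are usually defined through abstract $D_G$-modules, as in [BQ]. Their agreement with Yoneda Ext in $\mathrm{Adm}(G)$ was known in degrees at most $1$ [Br, Lemme 2.1.1].

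### New results

**Theorem A.**

1. For **every** $G$ and $K$, the category $\mathrm{Mod}^{qc}(G)$ is independent of $H$, and $\Gamma:\mathrm{Mod}^{qc}(G)\to\mathrm{Rep}^{la}(G)$ is an equivalence.

2. For every $G$ and $K/L$ finite, Schneider–Teitelbaum duality extends to an anti-equivalence between $\mathbf D^b_{\mathcal C_G}(D_G)$ and the bounded objects of $\mathrm{Rep}^{la}_{adm}(G)$.

3. For $G$ compact and $K$ discretely valued, $\mathrm{Mod}^{coh}(G)$ embeds fully faithfully in $\mathbf D(\mathcal C_G)$. Its bounded objects form exactly $\mathbf D^b(\mathcal C_G)$.

4. For $G$ compact and $K/L$ finite, the natural functor of unbounded categories
$$\mathbf D(\mathrm{Adm}(G))\longrightarrow\mathrm{Rep}^{la}_{adm}(G)$$
is an equivalence, and $\mathrm{Adm}(G)$ has homological dimension exactly $d$. In particular, for admissible $V,W$ and all $i$,
$$\mathrm{Ext}^i_{\mathrm{Adm}(G)}(V,W)\cong\mathrm{Ext}^i_{\mathrm{Rep}^{la}(G)}(V,W)\cong\mathrm{Ext}^i_{D_G}(W',V').\tag{1.1}$$

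5. Let $K/L$ be finite, and let $G=G_1*_IG_2$ be an amalgam of compact open subgroups, such as $\mathrm{SL}_2(F)$ or $\mathrm{PGL}_2(F)$ with $F/L$ finite. Then (1.1) holds whenever $W'$ has a resolution by finite free $D_I$-modules.

For $L=\mathbb Q_p$, part 5 applies when $W$ is the space of locally analytic vectors of any admissible Banach representation. Formula (1.1) is false for general non-compact groups (§7). I do not know whether it holds for all admissible representations of reductive groups.

Parts 1 and 2 are deduced by descent from the compact case in [RR]. Parts 3 and 4 rest on the following theorem.

**Theorem B.** Let $A=\varprojlim A_n$ be a two-sided Fréchet–Stein algebra and $\mathcal C_A$ its category of coadmissible modules. Then
$$\mathbf D^b(\mathcal C_A)\xrightarrow{\ \sim\ }\mathbf D^b_{\mathcal C_A}(A).$$
If every $A_n$ has global dimension at most $d$, then $\mathcal C_A$ has homological dimension at most $d$, and $\mathbf D(\mathcal C_A)\xrightarrow{\sim}\mathbf D_{\mathcal C_A}(A)$.

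Coadmissible modules need not be finitely generated, so free resolutions are unavailable inside $\mathcal C_A$. We replace them by covers with infinitely many generators and triangular relations. The relations make the cover finitely generated over each $A_n$, and their triangular shape kills all Ext classes of degree at least two.

## 2. Covers of coadmissible modules

Let $A=\varprojlim_{n\ge1}A_n$ be a two-sided Fréchet–Stein algebra. Thus the $A_n$ are left and right noetherian Banach algebras, the transition maps are left and right flat, and $A$ has dense image in each $A_n$. For an $A$-module $X$, write $X_n=A_n\otimes_AX$.

A *coherent sheaf* is a system of finitely generated $A_n$-modules $M_n$ with isomorphisms $A_n\otimes_{A_{n+1}}M_{n+1}\cong M_n$. A module is *coadmissible* if it is the limit of a coherent sheaf. We use these facts from [ST, §3], and their analogues for right modules.

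**(F1)** If $M=\varprojlim M_n$ for a coherent sheaf, then $M\to M_n$ has dense image, $A_n\otimes_AM=M_n$, and $\varprojlim^1M_n=0$.

**(F2)** Each $A_n$ is flat over $A$. The full subcategory $\mathcal C_A$ contains $A$ and is closed under finite sums, kernels and cokernels.

By the five lemma, $\mathcal C_A$ is also closed under extensions. For $N\in\mathcal C_A$ we have $N=R\varprojlim N_n$. Hence, for any $A$-module $X$,

$$R\mathrm{Hom}_A(X,N)=R\varprojlim_n R\mathrm{Hom}_{A_n}(X_n,N_n).\tag{2.1}$$

Let $S_n\subset A$ be the set of elements that become units in $A_n$. Then $S_{n+1}\subset S_n$. Since $A_n^\times$ is open, every subset of $A$ with dense image in $A_n$ meets $S_n$.

**Lemma 2.1.** If $M\in\mathcal C_A$ and $M_n=0$, then every $m\in M$ is killed by an element of $S_n$.

*Proof.* The kernel $J$ of $A\to M$, $a\mapsto am$, is coadmissible, and $J_n=A_n$. By (F1), $J$ has dense image in $A_n$. ∎

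The next lemma deals with zero divisors in $S_n$.

**Lemma 2.2.** For each $n$ there is $u_n\in S_n$ such that, for all $a\in A$ and $f\in S_n$,
$$au_nf=0\ \Longrightarrow\ au_n=0.$$

*Proof.* Let $I=\ker(A\to A_n)$ and $R_m=\{b\in A_m: Ib=0\}$. Choose $x_1,\dots,x_k\in I$ generating the left ideal $A_{m+1}I$. They also generate $A_mI$. Thus, for $l=m$ and $l=m+1$, the right ideal $R_l$ is the kernel of
$$A_l\to A_l^k,\qquad b\mapsto(x_ib)_i.$$
Flatness gives $R_{m+1}\otimes_{A_{m+1}}A_m=R_m$. So $(R_m)$ is a coherent sheaf of right modules, and $R_n=A_n$.

By (F1), $\varprojlim R_m\subset A$ contains an element $u_n\in S_n$. It satisfies $Iu_n=0$ in every $A_m$, hence in $A$. If $au_nf=0$, then $a\in I$ because $u_nf$ is a unit in $A_n$. Therefore $au_n=0$. ∎

**Proposition 2.3.** Every $M\in\mathcal C_A$ admits a surjection $\pi:P\to M$ in $\mathcal C_A$ such that
$$\pi^*:\mathrm{Ext}^i_A(M,N)\to\mathrm{Ext}^i_A(P,N)$$
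is zero for all $i\ge2$ and all $N\in\mathcal C_A$.

*Proof.* **Construction.** For each $n$, choose a finite set $E_n\subset M$ whose image generates $M_n$. Let $F^{(n)}$ be the free $A$-module on symbols $[n,e]$ with $e\in E_n$, and put $F=\bigoplus_nF^{(n)}$. Define $\varphi:F\to M$ by $[n,e]\mapsto e$, and let $Y=\ker\varphi$.

The coadmissible module $M/\varphi(F^{(n)})$ vanishes after tensoring with $A_n$. By Lemma 2.1, for each $e\in E_{n+1}$ there are $f_{n,e}\in S_n$ and $x_{n,e}\in F^{(n)}$ with
$$r_{n,e}:=f_{n,e}[n+1,e]-x_{n,e}\in Y.$$
With $u_n$ as in Lemma 2.2, put
$$Z=\sum_{n\ge1}\ \sum_{e\in E_{n+1}}Au_nr_{n,e}\subset Y,\qquad Q=F/Z.$$

**Coadmissibility.** For $m\ge n$, the element $u_mf_{m,e}$ is a unit in $A_n$. So in $Q_n$ each $[m+1,e]$ lies in the span of $F^{(m)}$. Thus $Q_n$ is generated by $F^{(1)},\dots,F^{(n)}$, and $(Q_n)$ is a coherent sheaf.

Let $P=\varprojlim Q_n$. The surjections $Q_n\to M_n$ give a map $\pi:P\to M$. Its cokernel is coadmissible and vanishes at every level, so $\pi$ is surjective.

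By (F1) and (2.1), the natural map $Q\to P$ induces isomorphisms $\mathrm{Ext}^i_A(P,N)\cong\mathrm{Ext}^i_A(Q,N)$. The composite $Q\to P\to M$ factors through $F/Y$. It therefore suffices to show that
$$\mathrm{Ext}^i_A(F/Y,N)\to\mathrm{Ext}^i_A(F/Z,N)$$
vanishes for $i\ge2$. As $F$ is free, this is the restriction map $\mathrm{Ext}^{i-1}_A(Y,N)\to\mathrm{Ext}^{i-1}_A(Z,N)$.

**The inclusion $Z\subset Y$ factors through a free module.** Let $F'$ be free on symbols $\varepsilon_{n,e}$, for $n\ge 1$ and $e\in E_{n+1}$. Define $\rho:F'\to Y$ by $\varepsilon_{n,e}\mapsto r_{n,e}$. It maps the submodule $Z'=\bigoplus Au_n\varepsilon_{n,e}$ onto $Z$.

We claim that $\rho$ is injective on $Z'$. Let $z=\sum a_{n,e}u_n\varepsilon_{n,e}$ be nonzero. Choose $(n,e)$ with $a_{n,e}u_n\ne0$ and $n$ maximal. The coefficient of $[n+1,e]$ in $\rho(z)$ is $a_{n,e}u_nf_{n,e}$, which is nonzero by Lemma 2.2.

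Hence $Z\subset Y$ factors as $Z\cong Z'\subset F'\to Y$. Since $\mathrm{Ext}^{i-1}_A(F',N)=0$ for $i\ge2$, the proposition follows. ∎

**Remark 2.4.** If $A\to A_1$ is injective, one can take $u_n=1$. Then $Z$ is free, so $\mathrm{Ext}^{i}_A(P,N)=0$ for all $i\geq2$ and $N\in\mathcal C_A$.

One cannot also require vanishing for $i=1$. For $A=D_{\mathbb Z_p}$, coadmissible modules are coherent sheaves on the open unit disc. A projective object is torsion-free, hence a vector bundle of finite rank. It cannot surject onto $\bigoplus_n k(x_n)^{\oplus n}$, where $|x_n|\to1$. So $\mathcal C_A$ does lack enough projectives in general.

## 3. The dimension bound

**Proposition 3.1.** If every $A_n$ has global dimension at most $d$, then $\mathrm{Ext}^i_A(M,N)=0$ for $i>d$ and $M,N\in\mathcal C_A$.

*Proof.* By the Milnor sequence for (2.1), it suffices to prove that $\varprojlim^1_n\mathrm{Ext}^d_{A_n}(M_n,N_n)=0$.

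There is a complex $\cdots\to F^{-1}\to F^0\to M$, with each $F^{-i}$ free of countable rank, that becomes a resolution of $M_n$ over every $A_n$. Indeed, if all $Y_n$ are countably generated, then a single countable subset of $Y$ generates them all. Apply this to $Y=M$ and then to the successive kernels. This is possible by flatness, and because submodules of countably generated modules over a noetherian ring are countably generated.

Let $Z=\mathrm{coker}(F^{-d-1}\to F^{-d})$. Each $Z_n$ is projective. The system $T_n=\mathrm{Hom}_A(Z,N_n)$ surjects onto the system $\mathrm{Ext}^d_{A_n}(M_n,N_n)$. Moreover $T_n$ is closed in the countable product $\mathrm{Hom}_A(F^{-d},N_n)=\prod N_n$, so it is a Fréchet space.

A splitting of $A_{n+1}\otimes_AF^{-d}\to Z_{n+1}$ exhibits $T_{n+1}\to T_n$ as a retract of $\prod N_{n+1}\to\prod N_n$. The retractions are continuous, since each of their coordinates involves finitely many coordinates. Hence $T_{n+1}\to T_n$ has dense image.

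The topological Mittag-Leffler theorem gives $\varprojlim^1T_n=0$. We conclude because $\varprojlim^1$ is right exact. ∎

## 4. Derived categories

Part (i) below is the standard effaceability criterion; compare [BBD, Proposition 3.1.16]. Part (ii) is a variant of results of Positselski and Schnürer [PS], with no dimension assumption on the ambient category.

**Lemma 4.1.** Let $\mathcal A$ be a Grothendieck category with exact products, and let $\mathcal C\subset\mathcal A$ be a full abelian subcategory with exact inclusion. Assume one of the following, for all $M,N\in\mathcal C$ and $i\ge1$.

- **(E)** Every class in $\mathrm{Ext}^i_{\mathcal A}(M,N)$ is killed by an epimorphism $P\to M$ in $\mathcal C$.
- **(E′)** Every such class is killed by a monomorphism $N\to N_1$ in $\mathcal C$.

Then:

(i) $\mathbf D^b(\mathcal C)\to\mathbf D^b_{\mathcal C}(\mathcal A)$ is an equivalence.

(ii) If moreover $\mathrm{Ext}^i_{\mathcal A}$ vanishes on $\mathcal C$ for $i>d$, then $\mathbf D(\mathcal C)\to\mathbf D_{\mathcal C}(\mathcal A)$ is an equivalence.

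*Proof of (i).* We treat (E); the argument for (E′) is dual. We show by induction that $\theta^i:\mathrm{Ext}^i_{\mathcal C}\to\mathrm{Ext}^i_{\mathcal A}$ is bijective. This is clear for $i=0$.

A class killed by an epimorphism $P\to M$ with kernel $R$ is the boundary of a class in $\mathrm{Ext}^{i-1}_{\mathcal A}(R,N)$. So $\theta^i$ is surjective.

A Yoneda class $y$, represented by $0\to N\to\cdots\to P\to M\to0$, is killed by $P\to M$. So $y=\delta y'$ with $y'\in\mathrm{Ext}^{i-1}_{\mathcal C}(R,N)$. If $\theta^iy=0$, then $\theta^{i-1}y'$ comes from $\mathrm{Ext}^{i-1}_{\mathcal A}(P,N)$. By induction $y'$ comes from $\mathrm{Ext}^{i-1}_{\mathcal C}(P,N)$, and $y=0$. This injectivity argument uses only that $\theta^{i-1}$ is bijective.

Truncation triangles now give full faithfulness, and then essential surjectivity.

*Proof of (ii).* We may assume $d\ge1$. Write $\tau$ for canonical and $\sigma$ for stupid truncations.

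**Step 1.** *If $M\in\mathcal C$ and $P\to M$ is a quasi-isomorphism of complexes in $\mathcal C$, there is a quasi-isomorphism $Q\to P$ with $Q$ concentrated in degrees $[-d,0]$.*

Replace $P$ by $\tau_{\le0}P$. The subcomplex $\sigma_{\ge-d}P$ has cohomology only in degrees $-d$ and $0$. Since $\mathrm{Ext}^{d+1}_{\mathcal C}=0$, there is a morphism $M\to\sigma_{\ge-d}P$ in $\mathbf D(\mathcal C)$ inducing the identity on $H^0$.

Represent it by a roof $M\leftarrow Q'\to\sigma_{\ge-d}P$ with $Q'$ in degrees $\le0$. The second map factors through $Q=\tau_{\ge-d}Q'$. The composite $Q\to P$ is a quasi-isomorphism.

**Step 2: full faithfulness.** Let $X=\bigoplus_iM^i[-i]$ and $Y=\bigoplus_jN^j[-j]$ be complexes in $\mathcal C$ with zero differential.

By the Ore condition and Step 1, every quasi-isomorphism to $X$ is refined, up to homotopy, by one of the form $\bigoplus_iQ_i[-i]\to X$. Here each $Q_i\to M^i$ is a resolution in degrees $[-d,0]$, so the sum is finite in each degree.

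Roofs representing morphisms $M^i[-i]\to Y$ can therefore be summed over $i$. So can the refinements and homotopies witnessing that such morphisms are zero. This gives
$$\mathrm{Hom}_{\mathbf D(\mathcal C)}(X,Y)=\prod_i\mathrm{Hom}_{\mathbf D(\mathcal C)}(M^i[-i],Y)=\prod_i\ \bigoplus_{j=i-d}^{i}\mathrm{Ext}^{i-j}_{\mathcal C}(M^i,N^j),$$
where the second equality again uses Step 1.

The same formula holds in $\mathbf D(\mathcal A)$, where $X$ is the coproduct of its terms and $Y$ is the product of its terms. By (i), the functor is fully faithful on complexes with zero differential. Every complex is an extension of two such complexes, namely its cocycles and the quotient by them. Full faithfulness follows.

**Step 3: a vanishing statement.** For $M\in\mathcal C$ and $Y\in\mathbf D^{\le-d-2}_{\mathcal C}(\mathcal A)$,
$$\mathrm{Hom}(M,Y)=0.\tag{4.1}$$
Indeed, $Y=R\varprojlim_n\tau_{\ge-n}Y$ because products are exact. Both $\mathrm{Hom}(M,\tau_{\ge-n}Y)$ and $\mathrm{Hom}(M,(\tau_{\ge-n}Y)[-1])$ vanish by the Ext bound. Apply the Milnor sequence.

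**Step 4: essential surjectivity.** Let $X\in\mathbf D_{\mathcal C}(\mathcal A)$ and $a<b$. By (i), $\tau_{\ge a-d}\tau_{\le b}X$ is represented by a complex $B$ in $\mathcal C$ concentrated in degrees $[a-d,b]$. By (4.1), the composite
$$\sigma_{\ge a}B\to B\to(\tau_{\le a-d-1}X)[1]$$
vanishes. We obtain a lift $\sigma_{\ge a}B\to\tau_{\le b}X\to X$. It is bijective on $H^i$ for $a<i\le b$, and surjective on $H^a$.

Partition $\mathbb Z$ into intervals $[a,b]$ of $d+2$ integers and sum these lifts. We get $X_1\to X$ with $X_1$ a complex in $\mathcal C$. Its cone $Y$ has cohomology in $\mathcal C$, concentrated in the degrees $a-1$, which are spaced $d+2$ apart.

By (4.1), every connecting map $H^k(Y)[-k]\to(\tau_{<k}Y)[1]$ vanishes. Hence $Y\cong\bigoplus_kH^k(Y)[-k]$ lies in the essential image. By Step 2, so does $X$, which is the cone of $Y[-1]\to X_1$. ∎

**Proof of Theorem B.** Take $\mathcal A=\mathrm{Mod}(A)$ and $\mathcal C=\mathcal C_A$. Condition (E) holds for $i=1$ because $\mathcal C_A$ is closed under extensions. It holds for $i\ge2$ by Proposition 2.3. Apply Lemma 4.1 and Proposition 3.1. ∎

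## 5. Arbitrary groups

We follow the set-theoretic conventions of [RR] and use the following results.

**(S0)** For $H$ compact and $K$ discretely valued, $D_H=\varprojlim A_n$ is two-sided Fréchet–Stein, with each $A_n$ of global dimension at most $d$ [ST, Theorems 5.1 and 8.9], [Sch].

**(S1)** For $U\subset G$ compact open, $\mathcal D_G=\bigoplus_{g\in G/U}\delta_g\mathcal D_U$. The category $\mathrm{Rep}^{la}(G)$ is presentable, and membership in it is detected on cohomology. The functor $\Gamma$ is right adjoint to its inclusion, preserves colimits, and commutes with restriction to open subgroups [RR, Lemma 2.1.10, Proposition 3.2.6, §3.3].

**(S2)** For $H$ compact, the base change functor
$$j^*:\mathrm{Mod}_\square(H)\to\varprojlim_h\mathrm{Mod}_\square(\mathcal D_H^h)$$
has a fully faithful left adjoint $j_!$ and a fully faithful right adjoint $j_*=R\varprojlim$. Moreover $\Gamma=j_!j^*$. The $\mathcal D^h_H$ may be replaced by the cofinal system $(A_n)$ [RR, Theorem 4.1.5, Remark 4.2.3].

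**(S3)** Let $K/L$ be finite. Write $X^\vee=R\underline{\mathrm{Hom}}_K(X,K)$, and $\underline V$ for the solid space attached to a topological one. If $V$ is an admissible representation of a compact group and $M=V'$, the duality pairing gives
$$\underline V^{\vee}=\underline M,\qquad \Gamma(\underline M^{\vee})=H^0(\underline M^\vee)=\underline V$$
[RR, Remark 2.1.6, Lemma 4.2.6]. By (S1), the same holds for every $G$.

### Proof of Theorem A(1)

The argument follows the pattern of the equivalence between torsion and complete modules [DG].

Let $\mathcal N_G=\ker\Gamma$. Let $\mathcal N_G^\perp$ consist of the $X$ with $R\mathrm{Hom}(Y,X)=0$ for all $Y\in\mathcal N_G$. By (S2), $\mathcal N_H=\ker j^*$, and $\mathcal N_H^\perp$ is the essential image of $j_*$. So $X$ is quasi-coherent exactly when $X|_H\in\mathcal N_H^\perp$.

We first check that $\mathrm{ind}=\mathcal D_G\otimes_{\mathcal D_H}-$ maps $\mathcal N_H$ into $\mathcal N_G$. For $Y\in\mathcal N_H$, the restriction $(\mathrm{ind}\,Y)|_H$ is a direct sum indexed by double cosets $HgH=\bigsqcup_{i=1}^sg_iH$. Restrict the summand for $HgH$ to the open subgroup $H\cap\bigcap_ig_iHg_i^{-1}$. It becomes a finite sum of restrictions of conjugates of $Y$. By (S1), it is killed by $\Gamma$, and so is $\mathrm{ind}\,Y$.

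By adjunction, $X\in\mathcal N_G^\perp$ therefore implies $X|_H\in\mathcal N_H^\perp$. Conversely, every $Y\in\mathcal N_G$ is the colimit of its bar resolution $(\mathrm{ind}\circ\mathrm{res})^{\bullet+1}Y$, whose terms are induced from $\mathcal N_H$. So $X|_H\in\mathcal N_H^\perp$ implies $X\in\mathcal N_G^\perp$. Thus
$$\mathrm{Mod}^{qc}(G)=\mathcal N_G^\perp,$$
which is independent of $H$.

The functor $\Gamma:\mathrm{Mod}_\square(G)\to\mathrm{Rep}^{la}(G)$ preserves colimits, so it has a right adjoint $\Lambda$. Since the left adjoint of $\Gamma$ is fully faithful, so is $\Lambda$. The essential image of $\Lambda$ is then $(\ker\Gamma)^\perp=\mathrm{Mod}^{qc}(G)$, and $\Gamma$ is inverse to $\Lambda$ on it. ∎

### Proof of Theorem A(2)

Let $K/L$ be finite. The functor $M\mapsto\underline M$ is exact on Fréchet spaces, since continuous maps from profinite sets lift along surjections of Fréchet spaces. Evaluation at a point, $X\mapsto X(*)$, is an exact functor from solid $\mathcal D_G$-modules to abstract $D_G$-modules. It preserves sums and products.

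For a $D_G$-module $M$ and a $G$-set $S$ with compact open stabilizers, put $M[S]=\bigoplus_{s\in S}M$. We make it a $D_G$-module orbit by orbit, through
$$D_G\otimes_{D_U}M\cong M[G/U],\qquad\delta_g\otimes m\mapsto(gU,gm).\tag{5.1}$$
This is functorial in $S$. Indeed, the map $G/U\to G/U'$ with $U\mapsto gU'$ induces $\lambda\otimes m\mapsto\lambda\delta_g\otimes g^{-1}m$. The same construction applies to solid modules and commutes with evaluation at a point.

**Lemma 5.1.** For $M,N\in\mathcal C_G$, evaluation at a point gives
$$R\mathrm{Hom}_{\mathcal D_G}(\underline M,\underline N)\xrightarrow{\sim}R\mathrm{Hom}_{D_G}(M,N).$$

*Proof.* First let $G$ be compact. By (S0), $M_n$ has a finite resolution by finitely generated projective $A_n$-modules. It stays exact as a complex of solid modules. Two things follow.

- Solid and abstract $R\mathrm{Hom}_{A_n}(M_n,N_n)$ agree.
- The system $(\underline{M_n})$ is compatible with derived solid base change.

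The sequence $0\to M\to\prod M_n\to\prod M_n\to0$ of Fréchet spaces is exact by (F1). Hence $\underline M=j_*(\underline{M_n})$, and likewise for $N$. Since $j_*$ is fully faithful,
$$R\mathrm{Hom}_{\mathcal D_G}(\underline M,\underline N)=R\varprojlim_nR\mathrm{Hom}_{\underline{A_n}}(\underline{M_n},\underline{N_n}).$$
This identification and (2.1) both come from restriction of scalars and the maps $M\to M_n$, $N\to N_n$. They are therefore compatible with evaluation at a point, which proves the compact case.

For general $G$, the simplicial set $S_k=(G/H)^{k+1}$ is contractible. So $M[S_\bullet]\to M$ is a resolution, in both the solid and the abstract setting. By (5.1), each side of the lemma is the totalization of a cosimplicial object with terms
$$\prod_{s\in G\backslash S_k}R\mathrm{Hom}_{G_s}(M,N).$$
The stabilizers $G_s$ are compact open. By the compact case, the comparison is an isomorphism in every degree. ∎

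Let $\mathcal S\subset\mathrm{Mod}_\square(G)$ consist of the bounded complexes whose cohomology objects have the form $\underline M$ with $M\in\mathcal C_G$. Lemma 5.1 and truncation triangles show that evaluation at a point is an equivalence $\mathcal S\simeq\mathbf D^b_{\mathcal C_G}(D_G)$.

For $X\in\mathrm{Mod}_\square(G)$ and $V\in\mathrm{Rep}^{la}(G)$, we have
$$\mathrm{Hom}(V,\Gamma(X^\vee))=\mathrm{Hom}(V,X^\vee)=\mathrm{Hom}(X,V^\vee).$$
This contravariant adjunction has units $X\to\Gamma(X^\vee)^\vee$ and $V\to\Gamma(V^{\vee\vee})$.

By (S3), the two functors exchange coadmissible modules and admissible representations, and on these objects the units are the reflexivity isomorphisms. By truncation triangles, the units are isomorphisms on $\mathcal S$ and on the bounded objects of $\mathrm{Rep}^{la}_{adm}(G)$. This gives the required anti-equivalence. ∎

## 6. Compact groups

Let $G$ be compact, and write $A=D_G=\varprojlim A_n$ as in (S0).

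**Proof of Theorem A(3).** The functor $X\mapsto(A_n\otimes_AX)_n$ from $\mathbf D(A)$ to the $\infty$-categorical limit $\varprojlim_n\mathbf D(A_n)$ has right adjoint $R\varprojlim$.

Suppose each component of an object $(X_n)$ of the limit has finitely generated cohomology groups. By flatness, $(H^iX_n)_n$ is a coherent sheaf. By (F1),
$$H^i(R\varprojlim X_n)=\varprojlim H^iX_n.$$
Using (F1) again, the unit and counit are isomorphisms on the corresponding subcategories. Together with Theorem B, this gives $t$-exact equivalences
$$\mathbf D(\mathcal C_G)\simeq\mathbf D_{\mathcal C_G}(A)\simeq\varprojlim_n\mathbf D_{fg}(A_n).\tag{6.1}$$

Perfect solid $A_n$-modules and perfect abstract $A_n$-modules form equivalent categories, compatibly with base change. Indeed, both are generated as thick subcategories by the free module, whose derived endomorphism ring is $A_n$. By (S0) and cofinality,
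$$\mathrm{Mod}^{coh}(G)=\varprojlim_n\mathrm{Perf}(A_n)=\varprojlim_n\mathbf D^b_{fg}(A_n),$$
with the levelwise $t$-structure.

Under (6.1), this is the full subcategory of those $X\in\mathbf D(\mathcal C_G)$ for which each $A_n\otimes_AX$ has bounded cohomology. Its bounded objects form $\mathbf D^b(\mathcal C_G)$. ∎

**Proof of Theorem A(4).** Let $\mathcal A$ be the abelian category of solid $\mathcal D_G$-modules. It is a Grothendieck category with projective generators, so its products are exact.

By A(2), the functor $\mathrm{Adm}(G)\to\mathcal A$ is exact and fully faithful, and there are natural isomorphisms
$$\mathrm{Ext}^i_{\mathcal A}(\underline V,\underline W)\cong\mathrm{Ext}^i_{D_G}(W',V').$$
For $i\ge1$, every class on the right is killed by a surjection $P\to W'$ in $\mathcal C_G$, as shown in the proof of Theorem B. The corresponding class on the left is killed by the embedding $W\to P'$. So (E′) holds.

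The groups vanish for $i>d$ by Proposition 3.1. Lemma 4.1 now gives the equivalence, formula (1.1), and the upper bound on the homological dimension.

Finally, $R\underline{\mathrm{Hom}}_{\mathcal D_G}(K,\mathcal D_G)$ is a one-dimensional space in degree $d$ [RR, Proposition 3.2.12(2)]. Both $K$ and $D_G$ are coadmissible. By Lemma 5.1 and Theorem B, $\mathrm{Ext}^d_{\mathcal C_G}(K,D_G)\ne0$. The dimension is therefore exactly $d$. ∎

## 7. Amalgams and a counterexample

**Proof of Theorem A(5).** The gluing below is inspired by Paškūnas's construction of mod $p$ representations from diagrams [Pa].

Let $\mathcal F\subset\mathcal C_G$ be the class of modules admitting a resolution, possibly infinite, by finite free $D_I$-modules. By A(2), we must show that
$$\theta^i:\mathrm{Ext}^i_{\mathcal C_G}(M,N)\to\mathrm{Ext}^i_{D_G}(M,N)$$
is bijective for $M\in\mathcal F$ and $N\in\mathcal C_G$.

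**A cover.** For $k=1,2$, choose $D_{G_k}$-linear surjections $\pi_k:P_k=D_{G_k}^{a_k}\to M$ with $a_1[G_1:I]=a_2[G_2:I]$. Then $P_1$ and $P_2$ are free $D_I$-modules of the same rank. Identify both with one such module $F$.

Choose $\alpha,\beta\in\mathrm{End}_{D_I}(F)$ with $\pi_1\alpha=\pi_2$ and $\pi_2\beta=\pi_1$. On $F\oplus F$ we have
$$(\pi_1,0)\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}=(\pi_1,\pi_2)=(0,\pi_2)\begin{pmatrix}1&0\\\beta&1\end{pmatrix}.$$
So there is a $D_I$-isomorphism $P_1^2\cong P_2^2$ carrying $(\pi_1,0)$ to $(0,\pi_2)$.

We obtain a space $P$ with finite free module structures over $D_{G_1}$ and $D_{G_2}$ that agree on $D_I$. It comes with a surjection $\pi:P\to M$ that is linear for both. The dual $P'$ has locally analytic actions of $G_1$ and $G_2$ agreeing on $I$. These define an action of $G=G_1*_IG_2$ by continuous operators. It is locally analytic and admissible because $I$ is open. Thus $\pi$ is a surjection in $\mathcal C_G$. Its kernel $R$ lies in $\mathcal F$ by Schanuel's lemma.

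**Acyclicity.** The Bass–Serre tree of the amalgam gives an exact sequence
$$0\to P[G/I]\to P[G/G_1]\oplus P[G/G_2]\to P\to0.$$
By (5.1), it is a free resolution over $D_G$. So $\mathrm{Ext}^i_{D_G}(P,-)=0$ for $i\ge2$.

On all of $\mathcal C_G$, the maps $\theta^0$ and $\theta^1$ are bijective, because $\mathcal C_G$ is full and closed under extensions. Hence $\theta^2$ is injective, by the proof of Lemma 4.1(i). It follows that $\mathrm{Ext}^2_{\mathcal C_G}(P,-)=0$. Every higher Yoneda class out of $P$ factors through a class of degree two, so $\mathrm{Ext}^i_{\mathcal C_G}(P,-)=0$ for all $i\ge2$.

**Conclusion.** For $i\ge2$, in both categories,
$$\mathrm{Ext}^i(M,N)=\mathrm{coker}\big(\mathrm{Ext}^{i-1}(P,N)\to\mathrm{Ext}^{i-1}(R,N)\big).$$
Since $P,R\in\mathcal F$, induction on $i$ finishes the proof. ∎

**Example.** Let $L=\mathbb Q_p$ and $W=\Pi^{la}$, with $\Pi$ an admissible Banach representation of $G$. Then $W'=D_I\otimes_{K[[I]]}\Pi'$, and $D_I$ is flat over the noetherian ring $K[[I]]$ [ST, Theorems 5.2 and 7.1]. So $W'\in\mathcal F$.

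**Formula (1.1) fails for some non-compact groups.** Let $T$ be Thompson's finitely generated infinite simple group, viewed as a Lie group of dimension zero. Its admissible representations are the finite-dimensional ones. They are all trivial, since finitely generated linear groups are residually finite by Malcev's theorem. Thus $\mathrm{Ext}^2_{\mathrm{Adm}(T)}(K,K)=0$.

On the other hand, $T$ is perfect and $H^2(T,\mathbb Z)\cong\mathbb Z^2$ [GS]. Hence
$$\mathrm{Ext}^2_{D_T}(K,K)=H^2(T,K)\ne0.$$
So compactness cannot simply be dropped from Theorem A(4).

## References

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[Br] C. Breuil, *Ext¹ localement analytique et compatibilité local-global*, Amer. J. Math. 141 (2019).

[BQ] C. Breuil, Z. Qian, *Splitting and making explicit the de Rham complex of the Drinfeld space*, arXiv:2407.06651.

[DG] W. Dwyer, J. Greenlees, *Complete modules and torsion modules*, Amer. J. Math. 124 (2002).

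[GS] É. Ghys, V. Sergiescu, *Sur un groupe remarquable de difféomorphismes du cercle*, Comment. Math. Helv. 62 (1987).

[Ha] M. Hauck, *Locally analytic representations in mixed characteristic via stacks*, arXiv:2609.28141.

[Pa] V. Paškūnas, *Coefficient systems and supersingular representations of GL₂(F)*, arXiv:math/0403240.

[Po] G. Porat, *Solid locally analytic representations in mixed characteristic*, arXiv:2510.13673.

[PS] L. Positselski, O. Schnürer, *Unbounded derived categories of small and big modules: Is the natural functor fully faithful?*, arXiv:2003.11261.

[RR] J. Rodrigues Jacinto, J. E. Rodríguez Camargo, *Solid locally analytic representations*, arXiv, May 2023. Numbering follows the revised version.

[Sch] T. Schmidt, *Auslander regularity of p-adic distribution algebras*, Represent. Theory 12 (2008), arXiv:math/0703464.

[ST] P. Schneider, J. Teitelbaum, *Algebras of p-adic distributions and admissible representations*, Invent. Math. 153 (2003).
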